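\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\bb}{\beta}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathscr L}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf A Coupling Proof of the Bismut Formula and Gradient Estimates for Dirichlet Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By using a coupling in which two diffusions meet whenever a prescribed control vanishes, a short
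proof is given for the local Bismut formula of Wang and Zhao. The proof needs no regularity theory
for the Dirichlet problem and works on every open set. As an application, their gradient estimate
for killed SDEs with singular drifts is derived from the same coupling. When both the domain and the
Lipschitz part of the drift are unbounded, the hypotheses of that estimate must be adjusted, as two
examples show.
\end{abstract}

\section{Introduction}

Bismut's formula \cite{B} writes the gradient of a diffusion semigroup as the expectation of the test
function against a stochastic integral. Elworthy and Li \cite{EL} obtained it by a martingale
argument, Thalmaier \cite{T} localized that argument to cover killed diffusions, and Thalmaier and
Wang \cite{TW} turned the local formula into explicit gradient estimates.

These works deal with smooth coefficients. For singular SDEs on the whole space the formula is
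available from \cite{XXZZ,W23}, and pointwise gradient bounds have recently been drawn from interior
PDE estimates in \cite{XXZ}. A formula of a different kind, valid up to the boundary of a half line,
appears in \cite{CK}.

Fix $T>0$, let $W$ be an $m$-dimensional Brownian motion, and let $X^x$ solve
\begin{equation}\label{SDE}
\dd X_s=b_s(X_s)\,\dd s+\si_s(X_s)\,\dd W_s,\qquad s\in[0,T],\quad X_0=x\in\R^d,
\end{equation}
with Borel coefficients. Put $a:=\si\si^*$ and $\zeta:=\si^*a^{-1}$. For an open set $D\subset\R^d$,
let $\rho_D:=\operatorname{dist}(\cdot,D^c)$, let $\tau(x)$ be the exit time of $X^x$ from $D$
(infinite if there is no exit), and define
$$P_t^Df(x):=\E\big[\one_{\{t<\tau(x)\}}f(X_t^x)\big],\qquad f\in\mathscr B_b(D).$$
The main theorem of Wang and Zhao \cite[Theorem 2.1]{WZ} treats time dependent, locally Lipschitz
coefficients on a domain with uniformly smooth boundary. It states that
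\begin{equation}\label{BSM}
\nn_vP_t^Df(x)=-\E\bigg[\one_{\{t<\tau(x)\}}f(X_t^x)\int_0^t\bb_s'
\big\la\zeta_s(X_s^x)\nn_vX_s^x,\dd W_s\big\ra\bigg]
\end{equation}
for every suitably integrable control $\bb$ which starts at $1$ and vanishes from time
$t\wedge\tau(x)$ on. From it they deduce, for singular coefficients and $p>2$, the estimate
\begin{equation}\label{WZG}
|\nn P_t^Df(x)|\le\frac{c(p)}{\sqrt t\,(\rho_D(x)\wedge1)}\big(P_t^D|f|^p(x)\big)^{1/p},
\qquad t\in(0,T],\ x\in D.
\end{equation}
Their proof of \eqref{BSM} starts from the classical solvability of the Cauchy--Dirichlet problem and
from a gradient estimate up to the boundary, which is taken from the PDE literature and extended by
mollification. It then differentiates a martingale and controls the boundary terms at $\tau(x)$ and
$t$. The passage to \eqref{WZG} requires a second mollification, a stability theorem and the
convergence of exit times.

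In this paper we replace these steps by a comparison of paths. We couple $X=X^x$ with a diffusion
started at $x+v$ which, outside an event of probability $o(|v|)$, has exactly the form $X+\bb Z$.
The two paths meet when $\bb$ vanishes. So they end at the same point, and if $X$ is killed then so is
$X+\bb Z$. For $f\ge0$, Girsanov's theorem therefore gives
$$P_t^Df(x+v)-P_t^Df(x)\le\ell_\bb(v)+o(|v|),$$
where $\ell_\bb(v)$ is the right side of \eqref{BSM}. For one special control, which vanishes before
$X$ comes near $\partial D$, equality holds. Hence $P_t^Df$ is differentiable, and its differential
lies below every $\ell_\bb$. Two ordered linear functionals are equal, so \eqref{BSM} follows.

Several ingredients are borrowed. Varying the path and compensating by Girsanov's theorem is Bismut's
idea; see also \cite{AT}. For a smooth flow one can do this by moving the starting point, as in
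\cite{T}, and equation \eqref{Z} below is a substitute which needs no flow. Coupling by change of
measure comes from \cite{ATW}, and its use for derivative formulas is explained in \cite{W13}. The
special control is the time change of \cite{TW}. In the singular case we use Zvonkin's transform
\cite{Zv,XXZZ}, after removing the Lipschitz drift as in \cite{YZ}. To our knowledge, the new points
are equation \eqref{Z} and the treatment of the boundary by a one-sided inequality.

In Section 2.1 we prove \cite[Theorem 2.1]{WZ} in full, on an arbitrary open set. In Section 2.2 we
prove a sharper form of \eqref{WZG} for all $p>1$. It holds under the assumptions of \cite{WZ} when
either $D$ or the Lipschitz part of the drift is bounded, and under adjusted assumptions otherwise.
Section 3 shows that without an adjustment \eqref{WZG} is false. The applications in \cite{WZ} to
distribution dependent SDEs are not revisited here.

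\section{Bismut formula and gradient estimate by coupling}

We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_k$ for the norm of $L^k(\PP)$. The
time $t\in(0,T]$ and the point $x$ being fixed, we put $X:=X^x$ and $|w|_\infty:=\sup_{s\le t}|w_s|$
for a path $w$. A \emph{control} is an adapted, absolutely continuous real process
$(\bb_s)_{s\in[0,t]}$ such that
\begin{equation}\label{H}
\bb_0=1,\qquad H_\bb:=\Big(\int_0^t|\bb_s'|^2\,\dd s\Big)^{1/2}\in L^{1+\vv}(\PP)
\quad\text{for some }\vv>0.
\end{equation}

\subsection{Bismut formula in the regular case}

\begin{enumerate}
\item[\bf(R)] \emph{On every ball, $b_s$ is bounded and Lipschitz, uniformly in $s$. There is $K\ge1$
such that $\|a\|_\infty+\|a^{-1}\|_\infty\le K$ and, for all $s\in[0,T]$ and $y,z\in\R^d$,}
$$\|\si_s(y)-\si_s(z)\|^2\le K|y-z|^2,\qquad\la b_s(y)-b_s(z),y-z\ra\le K|y-z|^2.$$
\end{enumerate}

Under {\bf(R)} the SDE \eqref{SDE} is strongly well-posed. By Rademacher's theorem, $b_s$ and $\si_s$
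are differentiable almost everywhere. By Krylov's estimate \cite[Chapter 2]{K}, the process $(s,X_s)$
spends no time in a given Lebesgue null set. Hence $b_s$ and $\si_s$ are differentiable at $X_s$ for
$\dd s\times\PP$-a.e.\ $(s,\omega)$; on the exceptional set we take the derivatives to be $0$. The
derivative process $J_s=\nn_vX_s$ is the solution of
$$\dd J_s=\nn_{J_s}b_s(X_s)\,\dd s+\nn_{J_s}\si_s(X_s)\,\dd W_s,\qquad J_0=v.$$
(That it is the derivative of the flow is the case $\bb\equiv1$ of \eqref{LIN} below.) It is linear in
$v$, and so is
$$M_\bb(v):=-\int_0^t\bb_s'\big\la\zeta_s(X_s)\nn_vX_s,\dd W_s\big\ra.$$

\begin{thm}\label{T1}
Assume {\bf(R)}. Let $D$ be any open set, $(t,x)\in(0,T]\times D$ and $f\in\mathscr B_b(D)$. Then
$P_t^Df$ is differentiable at $x$, and \eqref{BSM} holds for every $v\in\R^d$ and every control $\bb$
such that $\bb_s=0$ for $s\ge t\wedge\tau(x)$. Consequently, for $\vv$ as in \eqref{H} and
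$p\in(1+\vv^{-1},\infty]$,
\begin{equation}\label{GRD}
|\nn P_t^Df(x)|\le c\,\|H_\bb\|_{1+\vv}\big(P_t^D|f|^p(x)\big)^{1/p},
\end{equation}
where $c$ depends only on $p,\vv,d,K$ and $T$.
\end{thm}

\begin{rem}
Assumption {\bf(R)} follows from condition (B)(3) of \cite{WZ}, so Theorem \ref{T1} contains
\cite[Theorem 2.1]{WZ}. The smoothness of $\partial D$, the bound on $b$ near $\partial D$ and the
H\"older continuity in time assumed there are not needed. For $p=\infty$, the last factor in
\eqref{GRD} is the $L^\infty(\PP)$-norm of $\one_{\{t<\tau(x)\}}f(X_t)$.
\end{rem}

The proof rests on two lemmas. The first constructs the coupling and does not involve $D$.

\begin{lem}\label{L1}
Assume {\bf(R)} and let $\bb$ be a control. For $0<|v|<1$ there exist a continuous process $Z=Z^v$
and a random variable $R=R^v>0$ such that, for every $k\in[1,\infty)$ and every bounded Borel function
$F$ on $C([0,t];\R^d)$, we have as $v\to0$
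\begin{gather}
\big\||Z|_\infty\big\|_k=O(|v|),\qquad\|R\|_k=O(1),\qquad\E|R-1-M_\bb(v)|=o(|v|),\label{C1}\\
\E F(X^{x+v})=\E\big[R\,F(X+\bb Z)\big]+o(|v|).\label{C2}
\end{gather}
Moreover, with a constant independent of $t$, $x$ and $\bb$,
\begin{equation}\label{MB}
\|M_\bb(v)\|_l\le c(l,k)\,|v|\,\|H_\bb\|_k,\qquad1\le l<k<\infty.
\end{equation}
\end{lem}

\begin{proof}
With $\kappa_s:=\sqrt K$ and $A_s:=\int_0^s\kappa_r^2\,\dd r$, we have
\begin{equation}\label{KAP}
\|\si_s(X_s+z)-\si_s(X_s)\|\le\kappa_s|z|\quad(z\in\R^d),\qquad
\E\,\e^{\lambda A_T}<\infty\quad(\lambda>0).
\end{equation}
For later use, the estimates are written so that they hold for any predictable $\kappa\ge1$ satisfying
\eqref{KAP}.

(a) \emph{The coupling.} For $\phi=b$ or $\phi=\si$, let
$$\phi_s^\bb(z):=\frac{\phi_s(X_s+\bb_sz)-\phi_s(X_s)}{\bb_s},$$
understood as $\nn_z\phi_s(X_s)$ when $\bb_s=0$. These maps are locally Lipschitz in $z$, with
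$\la b_s^\bb(z),z\ra\le K|z|^2$ and $\|\si_s^\bb(z)\|\le\kappa_s|z|$. Solve
\begin{equation}\label{Z}
\dd Z_s=b_s^\bb(Z_s)\,\dd s+\si_s^\bb(Z_s)\,\dd W_s,\qquad Z_0=v,
\end{equation}
up to the time
$$\theta:=t\wedge\inf\Big\{s:\ |Z_s|^2+\int_0^s|\bb_r'Z_r|^2\,\dd r\ge1\Big\},$$
and keep $Z$ constant afterwards. By the product rule, $Y:=X+\bb Z$ satisfies
\begin{equation}\label{Y}
\dd Y_s=b_s(Y_s)\,\dd s+\si_s(Y_s)\,\dd W_s+\bb_s'Z_s\,\dd s\quad\text{on }[0,\theta],\qquad Y_0=x+v.
\end{equation}

By It\^o's formula, $S:=\e^{-c_kA}|Z|^{4k}$ is a supermartingale for a suitable constant $c_k$. The
maximal inequality gives $\E|S|_\infty^{1/2}\le2|v|^{2k}$. The same holds with $\nn_vX$ in place of
$Z$. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{MOM}
\big\||Z|_\infty\big\|_k+\big\||\nn_vX|_\infty\big\|_k\le c(k)|v|.
\end{equation}
Now \eqref{MB} follows from the Burkholder--Davis--Gundy (BDG) and H\"older inequalities. Since
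$\theta<t$ forces $(1+H_\bb)|Z|_\infty\ge1$, we also get
\begin{equation}\label{TH}
\PP(\theta<t)\le\E\big[\{(1+H_\bb)|Z|_\infty\}^{1+\vv/2}\big]=O(|v|^{1+\vv/2}).
\end{equation}

(b) \emph{Linearization.} Let $\xi:=(Z-\nn_vX)/|v|$. We claim that
\begin{equation}\label{LIN}
|\xi|_\infty\to0\quad\text{in probability as }v\to0.
\end{equation}
Put
$$\omega_s(\delta):=\sum_{\phi\in\{b,\si\}}\ \sup_{0<|z|\le\delta}
\frac{\|\phi_s(X_s+z)-\phi_s(X_s)-\nn_z\phi_s(X_s)\|}{|z|},\qquad\omega_s(0):=0.$$
By differentiability at $X_s$ and dominated convergence, $\int_0^t\omega_s(\delta)^2\dd s\downarrow0$
a.s.\ as $\delta\downarrow0$. Together with \eqref{MOM}, this shows that
$$I_s:=|v|^{-2}\int_0^s|Z_r|^2\,\omega_r(|\bb_rZ_r|)^2\,\dd r$$
satisfies $I_t\to0$ in probability. Since
$\|\phi_s^\bb(z)-\nn_z\phi_s(X_s)\|\le|z|\,\omega_s(|\bb_sz|)$, It\^o's formula gives, for some
constant $c$ and some local martingale $N$,
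$$\dd\big(\e^{-cA_s}|\xi_s|^2\big)\le3\,\dd I_s+\dd N_s\quad\text{on }[0,\theta],\qquad\xi_0=0.$$
Lenglart's inequality and \eqref{TH} now yield \eqref{LIN}.

(c) \emph{Change of measure.} Redefine $Y$ after time $\theta$ by letting it follow \eqref{SDE}. Put
$$h_s:=\one_{\{s\le\theta\}}\bb_s'\zeta_s(Y_s)Z_s,\qquad
R_s:=\exp\Big(-\int_0^s\la h_r,\dd W_r\ra-\frac12\int_0^s|h_r|^2\dd r\Big),\qquad R:=R_t.$$
The integral $\int_0^t|h_s|^2\dd s$ is at most $\|\zeta\|_\infty^2$ and tends to $0$ in probability.
Hence $\sup_sR_s$ is bounded in every $L^k(\PP)$, and $\sup_s|R_s-1|\to0$ in probability. By \eqref{Y}
and Girsanov's theorem, $Y$ is a weak solution of \eqref{SDE} from $x+v$ under $R\,\PP$. Uniqueness in
law gives $\E F(X^{x+v})=\E[RF(Y)]$. We have $Y=X+\bb Z$ on $\{\theta=t\}$, and
$\E[R\one_{\{\theta<t\}}]=o(|v|)$ by \eqref{TH} and H\"older's inequality. This proves \eqref{C2}.

Finally,
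$$R-1-M_\bb(v)=-\int_0^t\bb_s'\la\Gamma_s,\dd W_s\ra,\qquad
\Gamma_s:=\one_{\{s\le\theta\}}R_s\zeta_s(Y_s)Z_s-\zeta_s(X_s)\nn_vX_s.$$
The variable $|\Gamma|_\infty/|v|$ is bounded in every $L^k(\PP)$. It tends to $0$ in probability by
\eqref{MOM}--\eqref{LIN} and the uniform continuity of $\zeta$ in space. So it tends to $0$ in every
$L^k(\PP)$, and the BDG and H\"older inequalities give
$\E|R-1-M_\bb(v)|\le c\,\E[H_\bb|\Gamma|_\infty]=o(|v|)$.
\end{proof}

The second lemma supplies a control which vanishes before $X$ approaches the boundary.

\begin{lem}\label{L2}
Let $X$ solve \eqref{SDE} with $\|a\|_\infty\le K$. Let $U$ be open and $0<r\le\rho_U(x)$, and suppose
that
$$\Lambda:=\int_0^T\one_{\{0<\rho_U(X_s)\le r\}}|b_s(X_s)|^2\,\dd s$$
has exponential moments of all orders. Then there is a control $\gamma$ with values in $[0,1]$ such
that
\begin{equation}\label{GAM}
\gamma_t=0,\qquad\rho_U(X_s)\ge\frac r4\ \text{ whenever }\gamma_s\ne0,\qquad
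\|H_\gamma\|_k\le\frac{c(k)}{\sqrt t\wedge r}\quad(1\le k<\infty).
\end{equation}
Here $c(k)$ depends only on $k,d,K$ and on bounds for the exponential moments of $\Lambda$.
\end{lem}

\begin{proof}
Mollify the indicator of $\{\rho_U>r/2\}$ at scale $r/4$. We get a smooth $g:\R^d\to[0,1]$ with $g=0$
on $\{\rho_U\le r/4\}$, $g=1$ on $\{\rho_U\ge r\}$, and $r|\nn g|+r^2\|\nn^2g\|\le c(d)$. Where $g>0$,
$$\Big(\frac12\tr(a\nn^2)+b\cdot\nn\Big)g^{-k}
\le c_k\,g^{-k}\big(r^{-2}g^{-2}+\one_{\{0<\rho_U\le r\}}|b|^2\big).$$
Put $t_0:=t\wedge r^2$ and
$$\eta:=\inf\Big\{s:\int_0^sg(X_u)^{-2}\dd u\ge t_0\Big\}\le t_0,\qquad
G:=\sup_{s\le\eta}g(X_s)^{-1}.$$
Before $\eta$, the time integral along $X$ of the last bracket is at most $1+\Lambda$. It\^o's formula,
stopped at $\eta$ or when $g(X)$ reaches $1/n$, therefore gives
$n^k\,\E[\e^{-c_k(1+\Lambda)}\one_{\{G>n\}}]\le1$. By the Cauchy--Schwarz inequality,
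$$\PP(G>n)^2\le n^{-k}\,\E\,\e^{c_k(1+\Lambda)},\qquad n,k\ge1.$$
So $G$ has moments of all orders. The process
$\gamma_s:=1-t_0^{-1}\int_0^{s\wedge\eta}g(X_u)^{-2}\dd u$ decreases from $1$ to $\gamma_\eta=0$, and
$g(X)>0$ on $[0,\eta]$. Finally,
$H_\gamma^2\le|\gamma'|_\infty\int_0^t|\gamma_s'|\,\dd s\le G^2/t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By linearity we may assume $f\ge0$ when proving \eqref{BSM}. Let
\begin{equation}\label{F}
F(w):=\one_{\{w_s\in D\text{ for all }s\le t\}}f(w_t),\qquad\ell_\bb(v):=\E[F(X)M_\bb(v)].
\end{equation}
Then $P_t^Df(y)=\E F(X^y)$, and $\ell_\bb(v)$ is the right side of \eqref{BSM}. By Lemma \ref{L1}, for
any control $\bb$,
\begin{equation}\label{KEY}
P_t^Df(x+v)-P_t^Df(x)=\ell_\bb(v)+\E\big[R\{F(X+\bb Z)-F(X)\}\big]+o(|v|).
\end{equation}

(a) Take an open ball $U\subset D$ with center $x$ and radius $r$. Since $b$ is bounded on $U$, Lemma
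\ref{L2} provides a control $\gamma$. Use it in \eqref{KEY}, and consider the event
$\{|Z|_\infty<r/4\}$. On this event, at each time the paths $X$ and $X+\gamma Z$ either coincide or
both lie in $U$, and they coincide at time $t$. So $F(X+\gamma Z)=F(X)$. By \eqref{C1}, the
complementary event contributes $O(|v|^2)$ to \eqref{KEY}. Thus $P_t^Df$ is differentiable at $x$, with
differential $\ell_\gamma$.

(b) Now let $\bb$ be any control vanishing from time $t\wedge\tau(x)$ on. The paths $X$ and $X+\bb Z$
coincide at time $t$. If $\tau(x)\le t$, they also coincide at time $\tau(x)$, so both leave $D$. Hence
$$F(X+\bb Z)\le F(X).$$
By \eqref{KEY} and (a), $\ell_\gamma(v)\le\ell_\bb(v)+o(|v|)$. Both functionals are linear, so they are
equal. This is \eqref{BSM}.

Finally, $p>1+\vv^{-1}$ means that the conjugate exponent $p'$ is less than $1+\vv$. So \eqref{GRD}
follows from H\"older's inequality and \eqref{MB} with $(l,k)=(p',1+\vv)$.
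\end{proof}

\subsection{Gradient estimate in the singular case}

Let $\mathscr K:=\{(p,q)\in(2,\infty)^2:\frac dp+\frac2q<1\}$, and let $\tilde L_p^q$ be the space of
Borel functions on $[0,T]\times\R^d$ with
$$\|\phi\|_{\tilde L_p^q}:=\sup_{z\in\R^d}
\Big(\int_0^T\|\one_{B(z,1)}\phi_s\|_{L^p}^q\,\dd s\Big)^{1/q}<\infty.$$
We write $\phi\in\LL_0$ if $|\phi|$ is dominated by a finite sum of functions from such spaces, each
with its own $(p,q)\in\mathscr K$. The coefficients in \cite{WZ} satisfy the following assumption.

\begin{enumerate}
\item[\bf(A)] \emph{$(1)$ The matrices $a$ and $a^{-1}$ are bounded, and $a_s$ is uniformly continuous,
uniformly in $s$. A Borel vector field $b^{(0)}$ is given with
$\sup_s\{|b_s^{(0)}(0)|+\|\nn b_s^{(0)}\|_\infty\}<\infty$.}

\emph{$(2)$ $|b-b^{(0)}|+\|\nn a\|\in\LL_0$, where $\nn a$ is the weak gradient.}
\end{enumerate}

For an estimate which is uniform in $x$, the unit balls in this norm have to move with $b^{(0)}$. Let
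$\psi_s$ be the flow defined by $\partial_s\psi_s=b_s^{(0)}(\psi_s)$ and $\psi_0=\mathrm{id}$. Define
$\LL$ like $\LL_0$, with $B(\psi_s(z),1)$ in place of $B(z,1)$. Since $\psi_s$ is uniformly
bi-Lipschitz, $\phi\in\LL$ if and only if $(\phi_s\circ\psi_s)_s\in\LL_0$.

\begin{enumerate}
\item[\bf(S)] \emph{Condition {\bf(A)}$(1)$ holds, and for some $r_0>0$,}
$$|b-b^{(0)}|+\|\nn a\|+\one_{\{0<\rho_D\le r_0\}}|b|\in\LL.$$
\end{enumerate}

The well-posedness of \eqref{SDE} under {\bf(A)} is taken, as in \cite{WZ}, from
\cite[Proposition 5.2]{HRW}. Under {\bf(S)}, the solution is the one given by Lemma \ref{L3} below.

\begin{thm}\label{T2}
Let $D$ be any open set and let $p>1$.
\begin{enumerate}
\item[$(1)$] Assume {\bf(S)}. There is a constant $c(p)$ such that for all $t\in(0,T]$ and
$f\in\mathscr B_b(D)$, the function $P_t^Df$ is differentiable on $D$ and
\begin{equation}\label{GF}
|\nn P_t^Df(x)|\le\frac{c(p)}{\sqrt t\wedge\rho_D(x)}\big(P_t^D|f|^p(x)\big)^{1/p},\qquad x\in D.
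\end{equation}
\item[$(2)$] Assume {\bf(A)}. The same holds for $x$ in any bounded subset of $D$, with $c(p)$
depending on that subset.
\end{enumerate}
\end{thm}

\begin{rem}
Since $t\le T$, \eqref{GF} implies \eqref{WZG}. If $b^{(0)}$ is bounded, then $\LL=\LL_0$ and {\bf(A)}
implies {\bf(S)}. So {\bf(A)} alone gives \eqref{WZG} when $b^{(0)}$ or $D$ is bounded. For any
$b^{(0)}$, the class $\LL$ contains every $\phi$ with
$\int_0^T\sup_z\|\one_{B(z,1)}\phi_s\|_{L^p}^q\dd s<\infty$ for some $(p,q)\in\mathscr K$. This covers
bounded functions, $L^q([0,T];L^p(\R^d))$, and time independent elements of $\tilde L_p^q$.
\end{rem}

We quote three standard results, none of which involves a domain. Call a $d\times d$ matrix $\si$
\emph{admissible} if $\si$ and $\si^{-1}$ are bounded and $\si_s$ is uniformly continuous, uniformly in
$s$. For admissible $\si$ and bounded $b$, \eqref{SDE} is weakly well-posed \cite[Theorem 7.2.1]{SV}.
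The first two results are the case $b=0$ of \cite[Theorems 1.4 and 3.1]{XXZZ}, the second combined with
time reversal and Sobolev embedding.

\begin{enumerate}
\item[(F1)] Let $\si$ be admissible, $b=0$, and $p,q\in(1,\infty)$ with $\frac dp+\frac2q<2$. There is
$C$, independent of $x$, such that for all $\phi$ and $0\le s_0<s_1\le T$,
$$\E\Big[\int_{s_0}^{s_1}|\phi_s(X_s)|\,\dd s\,\Big|\,\mathscr F_{s_0}\Big]
\le C\|\one_{[s_0,s_1]}\phi\|_{\tilde L_p^q}.$$
\item[(F2)] Let $\si$ be admissible and $(p,q)\in\mathscr K$. There are $C,\delta>0$ such that, for
$\lambda\ge1$ and $\phi\in\tilde L_p^q$, the equation
$(\partial_s+\frac12\tr(a\nn^2)-\lambda)w=-\phi$, $w_T=0$, has a unique solution
$w=\mathcal G_\lambda\phi$ with $w,\partial_sw,\nn^2w\in\tilde L_p^q$, and
$\sup_s\|w_s\|_{C_b^{1+\delta}}\le C\lambda^{-\delta}\|\phi\|_{\tilde L_p^q}$.
\item[(F3)] (Jacod and M\'emin \cite{JM}.) Let $V$ be a continuous semimartingale, and let
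$\Psi_s(\omega,z)$ be bounded, predictable in $(s,\omega)$ and continuous in $z$. Then
$\dd Z_s=\Psi_s(Z_s)\,\dd V_s$, $Z_0=v$, has a solution on an extension of the filtered probability
space in which martingales remain martingales.
\end{enumerate}

The next lemma is the usual reduction to a Lipschitz drift.

\begin{lem}\label{L3}
Assume {\bf(S)} with $\si=a^{1/2}$. Then \eqref{SDE} has a weak solution, unique in law among those
with $\int_0^T|b_s(X_s)|^2\dd s<\infty$ a.s., and
\begin{equation}\label{KH}
\sup_{x\in\R^d}\E\exp\int_0^T\phi_s(X_s^x)^2\,\dd s<\infty,\qquad\phi\in\LL.
\end{equation}
Moreover, there are uniformly bi-Lipschitz $C^1$-diffeomorphisms $\Theta_s$ of $\R^d$, continuous in
$s$, such that $\hat X_s:=\Theta_s(X_s^x)$ solves an SDE with bounded Lipschitz drift $\hat b$ and
admissible noise coefficient $\hat\si$. Both are differentiable at $\hat X_s$ for
$\dd s\times\PP$-a.e.\ $(s,\omega)$, and $(\hat\si,\hat X)$ satisfies \eqref{KAP} with exponential
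moments bounded uniformly in $x$.
\end{lem}

\begin{proof}
(a) Note that $\si$ is admissible and $\|\nn\si\|\le c\|\nn a\|$. Convolving $b^{(0)}$ in space with a
fixed mollifier changes $b^{(0)}$ and $\psi$ by bounded amounts, so it preserves $\LL$ and {\bf(S)}.
After this, $\chi_s:=\psi_s^{-1}$ has bounded spatial derivatives of orders $1,2,3$, and
$\partial_s\chi+\nn_{b^{(0)}}\chi=0$. By It\^o's formula, $X$ solves \eqref{SDE} if and only if
$\chi_s(X_s)$ solves the SDE with coefficients
$$\big\{\nn_{b-b^{(0)}}\chi+\tfrac12\tr(a\nn^2\chi)\big\}\circ\psi,\qquad\{(\nn\chi)\si\}\circ\psi.$$
So we may assume that $b^{(0)}=0$, $\si$ is admissible and $|b|+\|\nn\si\|\in\LL_0=\LL$.

(b) Let $\phi\in\tilde L_p^q$ with $(p,q)\in\mathscr K$. Apply (F1) to $\phi^2$ with exponents
$(p/2,q_1/2)$, where $q_1$ is slightly less than $q$. By H\"older's inequality in time, the bound is
uniformly small on short intervals. Khasminskii's lemma then gives \eqref{KH} for the equation without
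drift. Since $|b|\in\LL_0$, Girsanov's theorem gives existence and uniqueness in law for \eqref{SDE},
with densities bounded in $L^2$ uniformly in $x$. Hence \eqref{KH} holds for \eqref{SDE} as well.

(c) Write $b=\sum_ib^{(i)}$, a finite sum with $b^{(i)}\in\tilde L_{p_i}^{q_i}$ and
$(p_i,q_i)\in\mathscr K$. By (F2), for large $\lambda$ the map
$u\mapsto\sum_i\mathcal G_\lambda(b^{(i)}+\nn_{b^{(i)}}u)$ is a contraction of the set
$\{\sup_s\|u_s\|_{C_b^1}\le\frac12\}$. Let $u$ be its fixed point and $\Theta_s:=\mathrm{id}+u_s$.
Then $\nn u$ is uniformly H\"older continuous in space, and $\|\nn^2u\|\in\LL_0$. It\^o's formula holds
for each summand of $u$: without drift by (F1) and mollification, and hence also under an equivalent
measure. It shows that $\hat X$ solves the SDE with
$$\hat b:=\lambda u\circ\Theta^{-1},\qquad\hat\si:=\{(\nn\Theta)\si\}\circ\Theta^{-1}.$$
Thus $\hat b$ is bounded and Lipschitz, and $\hat\si$ is admissible. Composition with $\Theta^{\pm1}$
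preserves $\LL_0$, so $\|\nn\hat\si\|\in\LL_0$ and \eqref{KH} holds for $\hat X$.

(d) Choose $l>d$ below all the space exponents occurring in the bound for $\|\nn\hat\si\|$. For a.e.\
$s$ we have $\hat\si_s\in W^{1,l}_{loc}$, so $\hat\si_s$ is differentiable almost everywhere
\cite[Section 6.2]{EG}. By (F1) and (b), $(s,\hat X_s)$ spends no time in null sets. Let $\mathcal M$
be the maximal operator over balls of radius at most $1$. Morrey's inequality
\cite[Section 4.5]{EG} for $|z|\le1$, and the boundedness of $\hat\si$ for $|z|>1$, give
$$\|\hat\si_s(y+z)-\hat\si_s(y)\|\le\phi_s(y)|z|,\qquad
\phi_s:=C\big\{1+(\mathcal M\|\nn\hat\si_s\|^l)^{1/l}\big\}.$$
The Hardy--Littlewood inequality, applied at each time, shows that $\phi\in\LL_0$. So \eqref{KAP} holds
with $\kappa_s:=\phi_s(\hat X_s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $P_t^D$ depends only on $(a,b)$, we take $\si=a^{1/2}$.

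(a) Assume {\bf(S)}. We first check that Lemma \ref{L1} holds for $\hat X$. The drift $\hat b$ is
Lipschitz. Concerning the noise coefficient, the proof of that lemma used only \eqref{KAP},
differentiability along the path, boundedness and uniform continuity of $\zeta$, weak well-posedness of
the SDE, and the solvability of \eqref{Z} up to $\theta$. All but the last are provided by Lemma
\ref{L3}. For the last, apply (F3) with
$$V_s:=\Big(s,\int_0^s\kappa_r\,\dd W_r\Big),\qquad
\Psi_s(z):=\big(\hat b_s^\bb,\ \kappa_s^{-1}\hat\si_s^\bb\big)\Big(\frac z{1\vee|z|}\Big).$$
The process $Z$, and the continuation of $Y$ after $\theta$, now live on an extension which may depend
on $v$. This does not affect the proof, because the joint law of $(X,W,\bb)$ is unchanged.

(b) Let $x\in D$. By \eqref{KH}, Lemma \ref{L2} applies to $X$ with $U=D$ and $r=\rho_D(x)\wedge r_0$,
and its constants do not depend on $x$. Apply Lemma \ref{L1} to $\hat X$, the resulting control
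$\gamma$, and the functional $w\mapsto F\big((\Theta_s^{-1}(w_s))_{s\le t}\big)$, where $F$ is as in
\eqref{F}. The point $\Theta_s^{-1}(\hat X_s+\gamma_sZ_s)$ equals $X_s$ when $\gamma_s=0$, and is
always within $c|Z|_\infty$ of $X_s$. So, exactly as in step (a) of the proof of Theorem \ref{T1},
$(P_t^Df)\circ\Theta_0^{-1}$ is differentiable at $\Theta_0(x)$. Its differential is
$v\mapsto\E[F(X)\hat M_\gamma(v)]$, where $\hat M_\gamma$ is the weight $M_\gamma$ built from $\hat X$.
By \eqref{MB} and \eqref{GAM},
$$\big|\E[F(X)\hat M_\gamma(v)]\big|\le\|F(X)\|_p\,\|\hat M_\gamma(v)\|_{p'}
\le\frac{c\,|v|}{\sqrt t\wedge\rho_D(x)\wedge r_0}\big(P_t^D|f|^p(x)\big)^{1/p}.$$
Since $\nn\Theta_0$ is bounded and $t\le T$, this proves (1).

(c) Assume {\bf(A)}. Let $x\in D$ with $|x|\le n$, and put $U:=D\cap\{|\cdot|<n+1\}$. Let $e(w)$ be the
minimum of $t$ and the exit time of $w$ from $U$. Replace $F$ by
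$\tilde F(w):=P^D_{e(w),t}f(w_{e(w)})$, where $P_{s,t}^Df$ is defined like $P_t^Df$ from time $s$ and
vanishes off $D$. By the strong Markov property and Jensen's inequality,
$$P_t^Df(y)=\E\tilde F(X^y)\quad(y\in U),\qquad\E|\tilde F(X)|^p\le P_t^D|f|^p(x).$$
With $\tilde F$ fixed, these expectations involve only the coefficients on $U$. So we may truncate
$b^{(0)}$ outside $U$, after which {\bf(S)} holds. Step (b) now applies to $(U,\tilde F)$: when
$|Z|_\infty$ is small, the two paths have the same value of $e$ and coincide at that time. Since
$\rho_U(x)\ge\rho_D(x)\wedge1$, this proves (2).
\end{proof}

\section{Counterexamples for unbounded drifts}

In \cite[Section 2.2]{WZ}, the estimate \eqref{WZG} is stated under {\bf(A)} for a uniformly smooth
boundary, provided that either $b$ is bounded near $\partial D$ or the coefficients do not depend on
time. We show that neither alternative suffices when $D$ and $b^{(0)}$ are both unbounded. This
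accounts for the two differences between {\bf(S)} and {\bf(A)}. Theorem \ref{T1} is not affected.

In both examples $T=1$, $\si$ is the identity and $D=\{y_1>0\}$. If \eqref{WZG} held, the functions
$P_1^Df$ with $0\le f\le1$ would be uniformly Lipschitz on $\{y_1\ge\frac12\}$. So it suffices to find
$0\le f_n\le1$ and points $x_n$ with $\rho_D(x_n)\ge1$ such that
\begin{equation}\label{CE}
\lim_{n\to\infty}\big\{P_1^Df_n(x_n+\delta e_1)-P_1^Df_n(x_n-\delta e_1)\big\}=1
\quad\text{for every }\delta\in(0,\tfrac12).
\end{equation}

\begin{exa}[$\LL$ cannot be replaced by $\LL_0$]
Let $d=1$, $x_n:=10^n$, $f_n:=\one_{(\e x_n,\infty)}$ and
$$b_s(y):=y+\sum_{n\ge1}x_n^{1/4}\operatorname{sgn}(y-x_n\e^s)\one_{\{|y-x_n\e^s|\le1\}}.$$
A fixed unit ball meets the support of at most one summand, say the $n$-th, and does so during a time
at most $4/x_n$. Hence the sum lies in $\tilde L_4^4$, and $(4,4)\in\mathscr K$. So {\bf(A)} holds with
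$b^{(0)}(y)=y$, and $b$ is bounded near $\partial D$.

Start at $x_n+\delta$. The process $X_s-x_n\e^s$ has drift at least $x_n^{1/4}$ while it lies in
$(0,\delta]$. If it reaches $0$, its last crossing from $\delta$ to $0$ gives times $s<s'\le1$ with
$$W_{s'}-W_s\le-\delta-x_n^{1/4}(s'-s).$$
By the uniform continuity of $W$, the probability of this tends to $0$. Therefore
$P_1^Df_n(x_n+\delta)\to1$. The symmetric argument gives $P_1^Df_n(x_n-\delta)\to0$, so \eqref{CE}
holds.
\end{exa}

\begin{exa}[Time independence cannot replace a bound near $\partial D$]
Let $d=3$, $b(y)=b^{(0)}(y):=(y_2,y_3,0)$, $f_n:=1$ and $x_n:=(1,-2n,2n^2)$. The first coordinate of
the solution started at $x_n\pm\delta e_1$ is
$$\pm\delta+(1-ns)^2+N_s,$$
where $N$ is a continuous process with $N_0=0$ that does not depend on the starting point. Almost
surely, for all large $n$, this expression is positive on $[0,1]$ with the plus sign, and negative at
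$s=1/n$ with the minus sign. So \eqref{CE} holds.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AT} M. Arnaudon, A. Thalmaier, \emph{Bismut type differentiation of semigroups}, in:
Probability Theory and Mathematical Statistics, VSP/TEV, 1999, 23--32.

\bibitem{ATW} M. Arnaudon, A. Thalmaier, F.-Y. Wang, \emph{Harnack inequality and heat kernel estimates
on manifolds with curvature unbounded below}, Bull. Sci. Math. 130 (2006), 223--233.

\bibitem{B} J.-M. Bismut, \emph{Large Deviations and the Malliavin Calculus}, Birkh\"auser, 1984.

\bibitem{CK} D. Crisan, A. Kohatsu-Higa, \emph{A probabilistic representation of the derivative of a
one dimensional killed diffusion semigroup}, arXiv:2312.07084.

\bibitem{EL} K. D. Elworthy, X.-M. Li, \emph{Formulae for the derivatives of heat semigroups}, J.
Funct. Anal. 125 (1994), 252--286.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC
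Press, 1992.

\bibitem{HRW} X. Huang, P. Ren, F.-Y. Wang, \emph{Entropy-cost inequalities for McKean--Vlasov SDEs
with singular interactions}, arXiv:2505.19787.

\bibitem{JM} J. Jacod, J. M\'emin, \emph{Existence of weak solutions for stochastic differential
equations with driving semimartingales}, Stochastics 4 (1981), 317--337.

\bibitem{K} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer,
1979.

\bibitem{T} A. Thalmaier, \emph{On the differentiation of heat semigroups and Poisson integrals},
Stochastics Stochastics Rep. 61 (1997), 297--321.

\bibitem{TW} A. Thalmaier, F.-Y. Wang, \emph{Gradient estimates for harmonic functions on regular
domains in Riemannian manifolds}, J. Funct. Anal. 155 (1998), 109--124.

\bibitem{W13} F.-Y. Wang, \emph{Harnack Inequalities for Stochastic Partial Differential Equations},
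Springer, 2013.

\bibitem{W23} F.-Y. Wang, \emph{Derivative formula for singular McKean--Vlasov SDEs}, arXiv:2109.02030.

\bibitem{WZ} F.-Y. Wang, X.-Y. Zhao, \emph{Bismut formula and gradient estimates for Dirichlet
semigroups with application to singular killed DDSDEs}, arXiv:2506.19429.

\bibitem{XXZ} P. Xia, L. Xie, X. Zhang, \emph{Derivative estimates for SDEs with singular and unbounded
coefficients}, arXiv:2604.00685.

\bibitem{XXZZ} P. Xia, L. Xie, X. Zhang, G. Zhao, \emph{$L^q(L^p)$-theory of stochastic differential
equations}, Stochastic Process. Appl. 130 (2020), 5188--5211. Numbering as in arXiv:1908.01255.

\bibitem{YZ} C. Yuan, S.-Q. Zhang, \emph{A Zvonkin's transformation for stochastic differential
equations with singular drift and related applications}, arXiv:1910.05903.

\bibitem{Zv} A. K. Zvonkin, \emph{A transformation of the phase space of a diffusion process that
removes the drift}, Math. USSR-Sb. 22 (1974), 129--149.

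\end{thebibliography}
\end{document}
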